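\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newcommand{\z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\Lg}{\mathcal L}

\begin{document}

\title[The class of the binary odometer]{The Nearly Continuous Kakutani Class of the Binary Odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ergodic homeomorphisms of Polish probability spaces are {\em nearly continuously Kakutani equivalent} if they have first return maps, to sets with null boundary, that are topologically conjugate on invariant $G_\delta$ sets of full measure. Dykstra and \c Sahin proved that the Morse minimal system is equivalent in this sense to the binary odometer. They expected the same of all finite rank systems, and suggested that it might hold for all zero entropy loosely Bernoulli systems.

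We determine the equivalence class of the odometer. A minimal system belongs to it exactly when, for every finite partition into sets with null boundary, all names of length $n$ fit a single pattern with $o(n)$ wildcards. It follows that a minimal Cantor system of finite topological rank belongs to the class if and only if it is uniquely ergodic. Strictly ergodic distal systems and horocycle maps also belong to it. The loosely Bernoulli statement is false: there is a continuum of pairwise inequivalent strictly ergodic subshifts, all measurably isomorphic to the odometer.
\end{abstract}

\maketitle

\section{Introduction}

Kakutani equivalence compares dynamical systems through their first return maps. We study it in the nearly continuous category. A {\em system} is a triple $(X,\mu,T)$, where $X$ is Polish, $\mu$ is a non-atomic Borel probability measure of full support, and $T$ is an ergodic measure preserving homeomorphism. We write $T\cong T'$ if some measure preserving homeomorphism between invariant $G_\delta$ sets of full measure conjugates $T$ to $T'$. A set is {\em nearly clopen} if it differs by a null set from an open set and also from a closed set. Two systems are {\em nearly continuously Kakutani equivalent} if $T_A\cong T'_B$ for nearly clopen sets $A,B$ of positive measure, and {\em evenly} so if $A$ and $B$ can be taken of equal measure. In the even case the conjugacy extends to a nearly continuous orbit equivalence \cite{RS}, so this is the relation of \cite{JRW} and \cite{DS}.

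The category originates in the work of Keane and Smorodinsky \cite{KS} and Denker and Keane \cite{DK}. Del Junco and \c Sahin \cite{JS} proved that it has a single orbit equivalence class. For Kakutani equivalence the topology matters: del Junco, Rudolph and Weiss \cite{JRW} used {\em near unique ergodicity} to show that the nearly continuous relation is finer than the measurable one.

Measurably, the class of the binary odometer consists of the zero entropy loosely Bernoulli systems \cite{Ka,ORW}. Its nearly continuous class has been explored one family at a time. It contains all adding machines (Roychowdhury and Rudolph \cite{RR}), irrational rotations (Dykstra and Rudolph \cite{DR}), minimal isometries (Springer \cite{Sp}), strongly rank one maps (Rudolph and Springer \cite{RS}), and the Morse minimal system (Dykstra and \c Sahin \cite{DS}). The last paper proposes that all finite rank systems belong to the class. It also expresses the hope for a general method, perhaps covering every zero entropy loosely Bernoulli system, and asks for natural systems that are equivalent measurably but not nearly continuously.

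We answer these questions by describing the class. A {\em pattern} is a finite word made of letters and stars. A word {\em fits} the pattern if it can be obtained by either erasing each star or replacing it by one letter. For instance, $0110$ and $1001$ both fit ${*}1{*}0{*}$. Call a system {\em aligned} if, for every finite nearly clopen partition, all names of length $n$ and positive measure fit one pattern with $o(n)$ stars. Our main result is:

\begin{theorem}\label{main}
The following are equivalent for a system $(X,\mu,T)$.
\begin{enumerate}
\item $T$ is nearly continuously evenly Kakutani equivalent to the binary odometer.
\item $T$ is nearly continuously Kakutani equivalent to the binary odometer.
\item $T_A$ is aligned for some nearly clopen set $A$ of positive measure.
\end{enumerate}
If $T$ is nearly uniquely ergodic, or is a minimal homeomorphism of a compact space, these conditions hold if and only if $T$ itself is aligned.
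\end{theorem}

The criterion settles the finite rank problem. Our notion of rank (Definition \ref{rankdef}) asks for boundedly many nearly clopen towers at each stage, and allows spacers.

\begin{theorem}\label{rank}
A system of finite nearly continuous rank is nearly continuously evenly Kakutani equivalent to the binary odometer if and only if it induces a nearly uniquely ergodic system on some nearly clopen set. A minimal Cantor system of finite topological rank is so equivalent if and only if it is uniquely ergodic.
\end{theorem}

This covers all aperiodic primitive substitutions, the Morse system among them, and all aperiodic linearly recurrent subshifts; see \cite{DDMP}. An interval exchange satisfying Keane's condition becomes a minimal Cantor system of finite rank when countably many points are doubled \cite{GJ}, so it belongs to the class exactly when it is uniquely ergodic. Keane's exchanges with two ergodic measures \cite{Ke} are therefore natural examples of the kind requested in \cite{DS}.

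The criterion also applies when no towers are given.

\begin{theorem}\label{examples}
Every strictly ergodic distal homeomorphism of an infinite compact metric space is nearly continuously evenly Kakutani equivalent to the binary odometer. So is the time-one map of the horocycle flow of a compact hyperbolic surface.
\end{theorem}

One might now expect unique ergodicity to be the only obstruction. It is not.

\begin{theorem}\label{counter}
There are strictly ergodic binary subshifts $X_t$, $t\in[1,2]$, each measurably isomorphic to the binary odometer, such that no $X_t$ is nearly continuously Kakutani equivalent to the odometer or to any other $X_{t'}$.
\end{theorem}

\section{Pattern Machinery}

For a nearly uniquely ergodic system, being zero entropy loosely Bernoulli means that any {\em two} long names fit a pattern with few stars (Lemma \ref{pairs}). Being aligned means that {\em all} of them do. Thus the places where deletions may be needed have to be reserved before the orbit is known. There is a parallel distinction in the conjugacy problem, between mean equicontinuity \cite{DG} and diam-mean equicontinuity \cite{GJY}.

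Throughout, $(Y,\nu,S)$ is the binary odometer: $Y\supset\z$ is the group of $2$-adic integers and $Sy=y+1$.

\subsection{The Induction}

From \cite{RR,DR,DS} we take the plan of a back and forth induction, in which each stage makes a permanent decision on a clopen {\em good set} and leaves enough choices for later stages. We do not use the templates of those papers. Instead we view a matching of an orbit of $T$ with an orbit of $S$ as a monotone path in the plane, and record the decisions as a local {\em rule} for such paths. The only property carried through the induction is that every curve of approximately the right slope is shadowed by a path obeying the rule. As in oriented percolation, two paths that cross can be spliced, and this does all the gluing.

\subsection{The Organization of the Paper}

\begin{description}
\item[Sections \ref{patterns} - \ref{prelim}] We collect the properties of patterns and aligned systems.
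\item[Sections \ref{rules} - \ref{goodsets}] We define rules and carry out the two steps of the induction.
\item[Sections \ref{convergence} - \ref{kakutani}] We pass to the limit and prove Theorem \ref{main}.
\item[Sections \ref{ranksection} - \ref{distal}] We prove Theorems \ref{rank} and \ref{examples}.
\item[Section \ref{models}] We construct the subshifts of Theorem \ref{counter}.
\end{description}

\section{Patterns and Concatenations}\label{patterns}

\begin{definition}\rm
For a finite set $\W$ of words, $D(\W)$ is the least number of stars in a pattern that every word of $\W$ fits. We put $D(\emptyset)=0$.
\end{definition}

Once a fit of $w$ to a pattern $\tau$ is chosen, each letter of $\tau$ {\em lands} on a place of $w$. Order is preserved, and adjacent letters land on adjacent places. If $\tau$ has $s$ stars, then $|w|\le|\tau|\le|w|+s$. Turning letters of $\tau$ into stars preserves all fits.

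\begin{lemma}\label{calculus}
Let $\W$ and $\W'$ be finite sets of words.
\begin{enumerate}
\item The set $\W\W'$ of concatenations satisfies $D(\W\W')\le D(\W)+D(\W')$.
\item If $\zeta$ substitutes for each letter a word of length at most $R$, possibly empty, then $D(\zeta\W)\le R\,D(\W)$.
\item If each word of $\W'$ arises from a word of $\W$ by adding or deleting at most $s$ letters at each end, then $D(\W')\le D(\W)+4s$.
\item If $\W\cap\W'\ne\emptyset$, then $D(\W\cup\W')\le 2D(\W)+2D(\W')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ and $\tau'$ be optimal patterns. For (1), concatenate them. For (2), apply $\zeta$ to the letters of $\tau$ and replace each star by $R$ stars. For (3), turn the first $s$ and last $s$ letters of $\tau$ into stars, and add $s$ stars at each end.

For (4), fit a common word to both patterns. Turn into a star every letter of either pattern that lands on a place where no letter of the other lands. The two patterns now have the same sequence of letters, and each has at most $D(\W)+D(\W')$ stars. Between successive letters, and at both ends, keep the longer of the two strings of stars.
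\end{proof}

If the longest common subsequence of two words $w,w'$ of length $n$ has length $n(1-\bar f(w,w'))$, then
\begin{equation}\label{fbar}
n\bar f(w,w')\le D(\{w,w'\})\le 2n\bar f(w,w').
\end{equation}
To {\em group} a pattern into blocks of length $L$, cut each maximal string of letters into such blocks and turn the leftover letters into stars. A pattern with $s$ stars then has at most $(s+1)L$ stars.

\section{Nearly Continuous Preliminaries}\label{prelim}

\subsection{Names}

The nearly clopen sets are those that agree almost everywhere with a set whose boundary is null. They form an invariant algebra, contain a base of the topology, and are preserved by $\cong$. Such a set $A$ becomes clopen after an invariant null $F_\sigma$ set is removed, and in this way $T_A$ is a system when $\mu(A)>0$.

A {\em partition} will be finite and nearly clopen. Let $\Lg_n(P)$ be the set of $P$-names of length $n$ that have positive measure. A point is {\em typical} if all the names along its orbit, for the partitions in use, have positive measure. For $1\le K\le\infty$ put
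\[
D_n^K(P)=\max\{D(\W):\W\subset\Lg_n(P),\ |\W|\le K\},\qquad D_n(P)=D_n^\infty(P).
\]
So $T$ is aligned when $D_n(P)=o(n)$ for all $P$. By Lemma \ref{calculus}(1), $D_n(P)$ is subadditive, so it is enough to check this along one sequence of lengths.

Following \cite{JRW,RS}, $T$ is {\em nearly uniquely ergodic} if the ergodic averages of $1_A$ converge in $L^\infty$ for every nearly clopen $A$. On a compact space this is equivalent to unique ergodicity, by uniform approximation and full support. It implies that return times to nearly clopen sets of positive measure are essentially bounded. It passes to the maps induced on such sets, by taking ratios of averages.

\subsection{Loosely Bernoulli Systems}

We use the following facts from \cite{Ka,ORW}. An ergodic transformation is zero entropy loosely Bernoulli if and only if, for each finite measurable partition and $\eps>0$, and all large $m$, there is a set of names of length $m$ and total measure greater than $1-\eps$ that are pairwise within $\eps$ in $\bar f$. It suffices to test a dense family of partitions. The class contains all transformations of finite rank, and is closed under ergodic isometric extensions, including finite ones.

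The first assertion below is a uniform version of a theorem of Garc\'ia-Ramos and Kwietniak \cite{GK}.

\begin{lemma}\label{pairs}
A system is nearly uniquely ergodic and zero entropy loosely Bernoulli if and only if $D_n^2(P)=o(n)$ for all $P$. In that case $D_n^K(P)=o(n)$ for every finite $K$, and for $\W,\W'\subset\Lg_n(P)$,
\begin{equation}\label{union}
D(\W\cup\W')\le 4D(\W)+4D(\W')+o(n),
\end{equation}
with an error term independent of $\W$ and $\W'$.
\end{lemma}

\begin{proof}
The numbers of occurrences of a letter in two names of length $n$ differ by at most $D_n^2(P)$. With (\ref{fbar}), this gives the ``if'' direction.

Conversely, given $\eps$, take $m$ and a set of $m$-names as in the criterion above, and call the other $m$-names bad. For large $n$, near unique ergodicity shows that each $w\in\Lg_n(P)$ contains at most $\eps n$ bad $m$-names. So for some offset, at most $\eps n/m$ of the successive $m$-blocks of $w$ are bad. Pairing the blocks of $w$ and $w'$ in order gives $\bar f(w,w')\le 3\eps+2m/n$. Hence $D_n^2(P)=o(n)$.

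For (\ref{union}), pick $w\in\W$ and $w'\in\W'$, and apply Lemma \ref{calculus}(4) to $\W$ and $\{w,w'\}$, and then to their union and $\W'$. The bound on $D_n^K(P)$ follows by induction on $K$.
\end{proof}

In particular, aligned systems are nearly uniquely ergodic and zero entropy loosely Bernoulli.

\subsection{Changing the Partition and Inducing}

\begin{lemma}\label{approx}
Let $T$ be nearly uniquely ergodic. Suppose that the atoms of $Q$ that are not almost contained in an atom of $P$ have total measure less than $\eps$. Then $D_n^K(P)\le D_n^K(Q)+\eps n$ for all large $n$ and all $K\le\infty$.
\end{lemma}

\begin{proof}
Choose typical points with the given $P$-names, and an optimal pattern for their $Q$-names. Turn the exceptional letters into stars; for large $n$ there are at most $\eps n$ of them. Replace each remaining letter by the atom of $P$ containing it.
\end{proof}

Call a refining sequence of partitions {\em generating} if every open set is, up to a null set, a union of their atoms. Given $P$ and $\eps$, all late terms of such a sequence can serve as $Q$ in the lemma. Thus a nearly uniquely ergodic system is aligned as soon as $D_n=o(n)$ for each term of a generating sequence. The odometer is aligned, because its partition into cosets of $2^kY$ has periodic names, so that $D_n\le 2^{k+1}$.

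\begin{lemma}\label{transfer}
Let $(X',\mu',T')$ be nearly uniquely ergodic and let $T_A\cong T'_B$. Suppose that the return time of $T$ to $A$ is essentially bounded by $R$, and put $\kappa=\mu(A)/\mu'(B)$. For every partition $P$ of $X$ there is a partition $Q$ of $X'$ such that, uniformly in $K\le\infty$,
\[
D_n^K(P)\le R\,D^K_{\lfloor\kappa n\rfloor}(Q)+o(n).
\]
\end{lemma}

\begin{proof}
Label a point of $B$ by the $P$-name that the corresponding point of $A$ reads before it returns to $A$. Label points outside $B$ by the empty word. The labels define a partition $Q$ and a substitution $\zeta$ with words of length at most $R$. By Kac's formula their mean length is $1/\kappa$. So $|\zeta(v)|=n+o(n)$ uniformly for $v\in\Lg_{\lfloor\kappa n\rfloor}(Q)$.

Given a typical $x\in X$, let $v$ be the $Q$-name of the point of $B$ corresponding to the most recent visit of $x$ to $A$. The $P$-name of $x$ of length $n$ arises from $\zeta(v)$ by adding or deleting $o(n)$ letters at the ends. Apply Lemma \ref{calculus}(2) and (3).
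\end{proof}

\section{Rules and Gluing}\label{rules}

Sections \ref{rules} - \ref{convergence} prove the following.

\begin{theorem}\label{inducing}
If $T$ is aligned and $0<\alpha<1$, there is a nearly clopen set $A$ with $\mu(A)=\alpha$ and $T_A\cong S$.
\end{theorem}

We may assume that $X$ is a Cantor set and $T$ is strictly ergodic. Indeed, let $(U_k)$ be a countable base of open sets with null boundaries. The orbits that miss these boundaries form a $G_\delta$ set of full measure, which $x\mapsto(1_{U_k}(T^ix))_{k,i}$ embeds homeomorphically in $\{0,1\}^{\mathbb N\times\z}$. The image is Polish, hence a $G_\delta$ set. Replace $T$ by the shift on the closure of the image. This system is aligned, hence uniquely ergodic, and its measure is non-atomic with full support.

\subsection{Flexible Rules}

A {\em path} on an interval $I\subset\z$ is a map $\gamma:I\to\z$ whose steps $\gamma(i+1)-\gamma(i)$ lie in $\{0,1\}$. A {\em rule} is a clopen set $O\subset X\times Y\times\{0,1\}$. The path {\em obeys $O$ along $x$} if
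\[
\big(T^ix,\ \gamma(i),\ \gamma(i+1)-\gamma(i)\big)\in O\qquad\text{whenever } i,i+1\in I.
\]
Since $O$ is clopen, there are a clopen partition $P$ and a power $q$ of $2$ such that membership of $(x,y,e)$ in $O$ depends only on the atom of $P$ containing $x$, on $y\bmod q$, and on $e$. We say that $P$ and $q$ {\em determine} $O$.

\begin{definition}\rm
A {\em $\sigma$-guide} is a map $\ell:\z\to\mathbb R$ with $|\ell(i+1)-\ell(i)-\alpha|\le\sigma$ for all $i$. A rule $O$ is {\em $(\sigma,K)$-flexible} if, for every $x\in X$ and every $\sigma$-guide $\ell$, some path $\gamma$ on $\z$ obeys $O$ along $x$ and satisfies $|\gamma-\ell|\le K$. It is {\em flexible} if this holds for some $\sigma,K>0$.
\end{definition}

We may always decrease $\sigma$ or increase $K$, and we assume $\sigma\le\min(\alpha,1-\alpha)$. The rule $X\times Y\times\{0,1\}$ is flexible: take $\gamma=\lfloor\ell\rfloor$.

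\subsection{Gluing}

\begin{lemma}\label{glue}
Let $O$ be $(\sigma,K)$-flexible and put $M=\lceil 8K/\sigma\rceil$. Let $x\in X$, let $\ell$ be a $\sigma/2$-guide, and let $I_j=[a_j,b_j]$ be disjoint intervals. Suppose that $\gamma_j$ is a path on $I_j$ that obeys $O$ along $x$, with $|\gamma_j-\ell|\le K$. Then some path $\gamma$ on $\z$ obeys $O$ along $x$, satisfies $|\gamma-\ell|\le3K$, and agrees with each $\gamma_j$ on the {\em core} $[a_j+M,b_j-M]$ of $I_j$.
\end{lemma}

\begin{proof}
Put $u=2K$ outside the intervals, and
\[
u(i)=\max\Big\{-2K,\ 2K-\frac\sigma2\min(i-a_j,\,b_j-i)\Big\}\qquad(i\in I_j).
\]
Then $\ell+u$ is a $\sigma$-guide, so it is within $K$ of a path $\gamma'$ obeying $O$ along $x$. We have $\gamma'\ge\gamma_j$ at the endpoints of $I_j$, and $\gamma'\le\gamma_j$ on its core. Let $\gamma=\max(\gamma',\gamma_j)$ on $I_j$, and $\gamma=\gamma'$ elsewhere. The difference of two paths changes by at most one at each step. Hence each step of their maximum is a step of one of them, taken from the same height. So $\gamma$ obeys $O$.
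\end{proof}

\section{The Good Sets}\label{goodsets}

\subsection{The Good Set in $X$}

\begin{proposition}\label{stepX}
Given a flexible rule $O$, $k\ge1$ and $\eps>0$, there are a flexible rule $O'\subset O$ and a clopen set $G\subset X$ with $\mu(G)>1-\eps$ such that, for each $x\in G$, all triples $(x,y,e)\in O'$ have the same $e$ and the same $y\bmod 2^k$.
\end{proposition}

\begin{proof}
Let $O$ be $(\sigma,K)$-flexible and determined by $P$ and $q\ge2^k$. Put $K_1=K+q+1$ and $M=\lceil8K_1/\sigma\rceil$. Partition $X$ into finitely many clopen towers, of heights greater than $(2M+1)/\eps$, with each level inside an atom of $P$. For a tower of height $h$, choose a path $\beta$ on $[0,h-1]$ with $|\beta(i)-\alpha i|\le K$ that obeys $O$ along one, and hence every, point of the base.

Let $G$ be the union, over all towers, of the levels $i$ with $M\le i\le h-2-M$. Then $\mu(G)>1-\eps$. Form $O'$ from $O$ by keeping, for $x$ in such a level $i$, only the triples with
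\[
y\equiv\beta(i)\pmod q,\qquad e=\beta(i+1)-\beta(i).
\]

Let $\sigma'\le\sigma/2$ be at most the reciprocal of every height. Take $x\in X$ and a $\sigma'$-guide $\ell$. The orbit of $x$ splits into passages through the towers. For the passage starting at time $t_j$, choose $c_j\in q\z$ within $q$ of $\ell(t_j)$ and put $\gamma_j(t_j+i)=c_j+\beta(i)$. This path obeys $O$ and stays within $K_1$ of $\ell$. Lemma \ref{glue}, with $K_1$ for $K$, gives a path within $3K_1$ of $\ell$ that obeys $O$ and agrees with the $\gamma_j$ on the cores. It therefore obeys $O'$.
\end{proof}

\subsection{The Good Set in $Y$}

This is the step that uses patterns.

\begin{proposition}\label{stepY}
Given a flexible rule $O$, a clopen partition $P$ and $0<\eps<1$, there are a flexible rule $O'\subset O$ and a clopen set $H\subset Y$ with $\nu(H)>1-\eps$ such that, for each $y\in H$, the points $x$ with $(x,y,1)\in O'$ lie in a single atom of $P$.
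\end{proposition}

\begin{proof}
Refining $P$, we may assume that $P$ and $q$ determine $O$. Let $\sigma,K,M$ be as in Lemma \ref{glue}, and put $\eta=\eps/2$ and $\lambda=\sigma/8$. Let $N\ge q$ be a large power of $2$, and $n=\lfloor(1-\eta)N/\alpha\rfloor$. Error terms refer to $N\to\infty$, and are uniform in the points and guides considered below. Choose a pattern $\tau=\tau_0\tau_1\cdots$ for $\Lg_n(P)$ with $s=o(N)$ stars.

{\em The new rule.} Call a position $p$ of $\tau$ {\em clear} if, in every interval of positions containing $p$, the proportion of stars is at most $\lambda$. A clear position holds a letter. A finite family of intervals has a subfamily with the same union that covers no point more than twice, so at most $2s/\lambda=o(N)$ positions are not clear. Hence the clear positions form $o(N)$ maximal intervals $J$, of total length $n+o(N)$.

Each $J$ spells a $P$-name. By flexibility there is a path $\beta_J$ on $J$ with $|\beta_J(p)-\alpha p|\le K$ that obeys $O$ along any point $x$ satisfying $T^px\in\tau_p$ for $p\in J$. If $J$ has nonempty core $[a,b]$, call the integers $v\in[\beta_J(a),\beta_J(b))$ {\em good heights}. For each of them let $p(v)\in[a,b)$ be the position at which $\beta_J$ steps from $v$ to $v+1$.

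Since $\alpha M\ge8K$, good heights are nonnegative, and different intervals $J$ give disjoint sets of them. They are at most $\alpha|\tau|+K<N$. Their number is at least
\[
\sum_J\big(\alpha(|J|-1-2M)-2K\big)=(1-\eta)N+o(N).
\]
Let $H$ be the set of $y$ congruent modulo $N$ to a good height. Then $\nu(H)>1-\eps$ for large $N$. Form $O'$ by removing from $O$ all triples $(x,y,1)$ such that $y\equiv v\pmod N$ for a good height $v$ and $x\notin\tau_{p(v)}$.

{\em Flexibility.} Take $x\in X$ and a $1/N$-guide $\ell$. For $j\in\z$ let $t_j$ be the first time at which $\ell\ge jN$. Then $t_{j+1}-t_j=N/\alpha+O(1)>n$. Fit the $P$-name of $x$ on $[t_j,t_j+n)$ to $\tau$, and let $\theta_j(p)$ be the time on which the letter in position $p$ lands. We have $\theta_j(p)=t_j+p+o(N)$. Define
\[
\ell'(\theta_j(p))=jN+\alpha p\qquad(j\in\z,\ p\text{ clear}),
\]
and interpolate linearly.

We check that $\ell'$ is a $\sigma/2$-guide. Between clear positions $p<p'$ there are at most $2\lambda(p'-p)$ stars, so
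\[
(1-2\lambda)(p'-p)\le\theta_j(p')-\theta_j(p)\le p'-p.
\]
The corresponding slope of $\ell'$ lies in $[\alpha,\alpha+4\lambda]=[\alpha,\alpha+\sigma/2]$. From the last clear position for $j$ to the first one for $j+1$, the function $\ell'$ rises by $\eta N+o(N)$ in time $\eta N/\alpha+o(N)$. That slope is $\alpha+o(1)$. Thus $\ell'$ is a $\sigma/2$-guide for large $N$. Also $|\ell'-\ell|\le2N$, by monotonicity.

On each $J$ the map $\theta_j$ is a translation. Since $q$ divides $N$, the path $\theta_j(p)\mapsto jN+\beta_J(p)$ on $\theta_j(J)$ obeys $O$ along $x$, and it is within $K$ of $\ell'$. Glue all these paths by Lemma \ref{glue}. The resulting path $\gamma$ obeys $O$ and is within $3K+2N$ of $\ell$. For a good height $v$, it steps up from $jN+v$ exactly once. It does so at time $\theta_j(p(v))$, when the orbit of $x$ is in $\tau_{p(v)}$. Hence $\gamma$ obeys $O'$.
\end{proof}

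\section{Convergence of the Rules}\label{convergence}

\begin{proof}[Proof of Theorem \ref{inducing}]
Applying Propositions \ref{stepX} and \ref{stepY} alternately, we obtain flexible rules $O_1\supset O_2\supset\cdots$ and clopen sets $G_k\subset X$, $H_k\subset Y$ of measure greater than $1-2^{-k}$ such that:
\begin{enumerate}
\item[(i)] for $x\in G_k$, all $(x,y,e)\in O_k$ have the same $e$ and the same $y\bmod2^k$;
\item[(ii)] for $y\in H_k$, the set $\{x:(x,y,1)\in O_k\}$ has diameter less than $2^{-k}$.
\end{enumerate}
Put $O=\bigcap_kO_k$. For any $x$, choose paths $\gamma_k$ on $\z$ obeying $O_k$ along $x$. Along a subsequence, $\gamma_k(0)$ converges in $Y$ and each step is eventually constant. This gives $(y_i,e_i)_{i\in\z}$ with
\begin{equation}\label{limitpath}
(T^ix,y_i,e_i)\in O,\qquad y_{i+1}=y_i+e_i.
\end{equation}

Let $X_1$ and $Y_1$ be the sets of points whose whole orbits lie in $\limsup G_k$ and $\limsup H_k$, respectively. They are invariant $G_\delta$ sets of full measure. By (i) and (\ref{limitpath}), each $x\in X_1$ has exactly one pair $(\phi(x),e(x))$ with $(x,\phi(x),e(x))\in O$, and
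\begin{equation}\label{cocycle}
\phi(Tx)=\phi(x)+e(x).
\end{equation}
The sections of the clopen set $O_k$ are locally constant, so (i) also shows that $\phi$ and $e$ are continuous on $X_1$. In particular $A=\{x\in X_1:e(x)=1\}$ is nearly clopen.

Let $A_k$ be the clopen part of $G_k$ on which (i) forces $e=1$. Consider a path that obeys $O_k$ and stays a bounded distance from $i\mapsto\alpha i$. It steps up with frequency $\alpha$. It does so at every visit to $A_k$, and at no visit to $G_k\setminus A_k$. By unique ergodicity, $\alpha$ lies between $\mu(A_k)$ and $\mu(A_k)+2^{-k}$. So does $\mu(A)$, and therefore $\mu(A)=\alpha$.

By minimality, every orbit in $X_1$ visits $A$ with bounded gaps. Equation (\ref{cocycle}) gives $\phi\circ T_A=S\circ\phi$ on $A$. As $S$ is uniquely ergodic, $\phi$ carries the normalized measure on $A$ to $\nu$. Thus $A_0=A\cap\phi^{-1}(Y_1)$ is a $T_A$-invariant $G_\delta$ set of full measure in $A$.

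Let $x,x'\in A_0$, and let $k$ be one of the infinitely many indices with $\phi(x)\in H_k$. If $\phi(x')$ is close enough to $\phi(x)$, the sections of $O_k$ over these two points coincide. Then $x'$ is within $2^{-k}$ of $x$, by (ii). So $\phi$ is injective on $A_0$ with continuous inverse. Its image is invariant, has full measure, and is a $G_\delta$ set because it is Polish.
\end{proof}

\section{Kakutani Equivalence}\label{kakutani}

For completeness we give a short proof of the extension theorem of Rudolph and Springer.

\begin{lemma}[\cite{RS}]
Let $\phi$ realize $T_A\cong T'_B$, where $\mu(A)=\mu'(B)$. After removal of null sets, $\phi$ extends to a measure preserving homeomorphism between invariant $G_\delta$ sets of full measure that carries orbits onto orbits.
\end{lemma}

\begin{proof}
We may assume that $A$ and $B$ are clopen, that all orbits visit them infinitely often in both directions, and that $\phi:A\to B$ is a homeomorphism. Let $A_i$ be the clopen set of points whose most recent visit to $A$ was $i$ steps ago, and define $B_j$ likewise. List the maps $(T')^j\phi\,T_A^mT^{-i}$, for $i,j\ge1$ and $m\in\z$, each restricted to the points of $A_i$ that it sends into $B_j$. Each is a measure preserving homeomorphism between clopen sets.

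Go through the list. At each step, extend $\phi$ by the current map on all points that are not yet in the domain and whose images are not yet in the range. The result is a measure preserving homeomorphism between open sets $U$ and $V$. If these did not have full measure, some $A_i\setminus U$ and some $B_j\setminus V$ would have positive measure. By ergodicity of $T_A$, a listed map would send a point of the first into the second, contrary to the construction.

Finally, keep only the orbits of those $x\in A$ whose orbit lies in $U$ and for which the orbit of $\phi(x)$ lies in $V$. These orbits, and their images, form $G_\delta$ sets of full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Note that $S$ induces a copy of itself on each coset of $2^kY$. Clearly (1) implies (2).

Suppose that $T_A\cong S_B$. Up to a null set, $B$ contains a coset of some $2^kY$. On the corresponding subset of $A$, the map $T$ induces a copy of $S$, which is aligned. So (2) implies (3).

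Suppose that $T_A$ is aligned, and choose $k$ with $2^{-k}<\mu(A)$. Theorem \ref{inducing} gives a nearly clopen $A'\subset A$ with $\mu(A')=2^{-k}$ and $T_{A'}\cong S\cong S_{2^kY}$. So (3) implies (1).

If $T$ is nearly uniquely ergodic, or is minimal on a compact space, then its return time to the set $A$ in (3) is essentially bounded. Lemma \ref{transfer}, with $T'=T_A$, $B=A$ and $K=\infty$, shows that $T$ is aligned. The converse is trivial.
\end{proof}

\section{Finite Rank Systems}\label{ranksection}

\begin{definition}\label{rankdef}\rm
A system has {\em finite nearly continuous rank} if there are $d$ and families $\mathcal T_1,\mathcal T_2,\ldots$, each consisting of at most $d$ disjoint towers with nearly clopen levels, such that up to null sets each level of $\mathcal T_l$ is a union of levels of $\mathcal T_{l+1}$, and every open set is a union of levels from the various $\mathcal T_l$.
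\end{definition}

The towers need not fill the space, and their heights need not be comparable. A minimal Cantor system of finite topological rank satisfies the definition for each of its ergodic measures.

\begin{proof}[Proof of Theorem \ref{rank}]
Both ``only if'' statements follow from Theorem \ref{main} and Lemma \ref{pairs}. For the converse, let $T_A$ be nearly uniquely ergodic. Up to a null set, $A$ contains a level $A'$ of some $\mathcal T_l$, and $T_{A'}$ is nearly uniquely ergodic. The traces on $A'$ of the later families are towers for $T_{A'}$, and they fill $A'$. So we may assume that $T$ is nearly uniquely ergodic and that the $\mathcal T_l$ are a generating sequence of partitions. Then $T$ has finite measurable rank, so it is zero entropy loosely Bernoulli and (\ref{union}) holds. Let $P$ be the partition into the levels of one of the families. It suffices to prove that $D_n(P)=o(n)$.

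Order the towers of $\mathcal T_l$ by their heights $h_1\le\cdots\le h_d$. Passing to a subsequence, assume that their number $d$ is constant, that each $h_j$ is bounded or tends to infinity with $l$, and that $\mathcal T_l$ refines $P$. Let $\mathcal F_j(n)$ be the set of $P$-names of typical orbit segments of length $n$ that stay in the first $j$ towers of $\mathcal T_l$. We prove by induction on $j$ that, as $l\to\infty$,
\begin{equation}\label{rankclaim}
D(\mathcal F_j(n))=o(n)\quad\text{whenever } n=n(l)\to\infty\text{ and }h_j=O(n).
\end{equation}
The case $j=d$ then finishes the proof, by subadditivity. We start from $\mathcal F_0(n)=\emptyset$.

Suppose that $h_j\le h$ for all $l$. Choose $l_1$ so that all levels of $\mathcal T_{l_1}$ have measure less than $1/(2dh)$. For $l\ge l_1$, the first $j$ towers lie in a union of at most $dh$ of those levels. There are finitely many such unions, each of measure less than $1/2$. By near unique ergodicity, $\mathcal F_j(n)$ is empty for large $n$.

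Now suppose that $h_j\to\infty$. Fix an integer $M\ge2$ and put
\[
s=\lfloor\min(n,h_j)/M^4\rfloor,\qquad s_i=M^is\quad(0\le i\le3).
\]
Then $s\to\infty$ and $h_j=O(s)$. Let $\mathcal G_0$ consist of $\mathcal F_{j-1}(s)$ and the names of length $s$ that are read inside tower $j$ starting at a level divisible by $s$. There are $O(1)$ names of the second kind. By the inductive hypothesis and Lemma \ref{pairs}, $D(\mathcal G_0)=o(s)$.

A {\em cut} of an orbit segment is a place between two of its successive points at which a passage through tower $j$ begins or ends. For $i=1,2,3$, let $\mathcal G_i$ be the set of names of typical segments of length $s_i$ that stay in the first $j$ towers and have at most $i-1$ cuts. We claim that each word of $\mathcal G_i$ is a concatenation of $M-1$ words of $\mathcal G_{i-1}$, with at most $s_{i-1}$ extra letters at each end.

For $i=1$, the segment lies either in the first $j-1$ towers or within one passage through tower $j$. In the first case any offset works, and in the second we start at a level divisible by $s$. For $i=2,3$, choose the offset so that one cut, if there is any, falls on a boundary of the subdivision. Each piece then has at most $i-2$ cuts. This proves the claim, and so
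\[
\frac{D(\mathcal G_i)}{s_i}\le\frac{D(\mathcal G_{i-1})}{s_{i-1}}+\frac2M.
\]

As $s_3\le h_j$, a segment of length $s_3$ contains at most one beginning and one end of a passage. Hence $\mathcal G_3=\mathcal F_j(s_3)$. As $s_3\le n/M$, concatenation gives $D(\mathcal F_j(n))\le(7/M+o(1))n$. Since $M$ was arbitrary, (\ref{rankclaim}) follows.
\end{proof}

\section{Distal Systems and Horocycle Maps}\label{distal}

In this section $(X,d)$ is a compact metric space, $T$ is strictly ergodic, and
\[
d_L(x,x')=\max_{0\le i<L}d(T^ix,T^ix').
\]
We also allow finite systems, which are trivially aligned.

\begin{lemma}\label{bowen}
Let $T$ be zero entropy loosely Bernoulli. Given $P$ and $\eps>0$, there is $\eta>0$ such that the following holds for each $K$ and all large $L$. If $E\subset X$ is covered by $K$ sets of $d_L$-diameter less than $\eta$, then the $P$-names of length $L$ of the typical points of $E$ fit a pattern with at most $\eps L$ stars.
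\end{lemma}

\begin{proof}
Take the atoms of $P$ to have null boundaries. In the interior of each choose a compact set with null boundary, so that the remainder $U$ of $X$ has measure less than $\eps/2$. Choose $\eta$ so that the $\eta$-neighborhood of each compact set stays in its atom. Let $Q$ consist of these sets and $U$.

Pick a typical point from each covering set that has one. By Lemma \ref{pairs}, their $Q$-names fit a pattern with $D_L^K(Q)=o(L)$ stars. Turn the letters $U$ into stars; there are at most $\eps L/2$ of them for large $L$. Replace the other letters by the corresponding atoms of $P$.
\end{proof}

\subsection{Extensions}

\begin{proposition}\label{extension}
Let $\pi:X\to Z$ be a topological factor map onto an aligned system. If $\pi$ is an isometric extension, or if almost all its fibers are finite, then $T$ is aligned.
\end{proposition}

\begin{proof}
By the results quoted in Section \ref{prelim}, $T$ is zero entropy loosely Bernoulli. Given $P$ and $\eps$, take $\eta$ from Lemma \ref{bowen}. There is $K$ such that, for almost every $z$ and every $L$, the fiber $\pi^{-1}(z)$ is covered by $K$ open sets of $d_L$-diameter less than $\eta$. For an isometric extension this follows from the invariant metric on fibers. In the other case the fibers have almost surely constant cardinality, by ergodicity. Fix $L$ as in the lemma.

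By compactness, the sets that cover $\pi^{-1}(z)$ also cover the preimage of a neighborhood of $z$. So $Z$ has a partition $Q$ in which every atom, except for one of measure less than $\eps/L$, has a preimage $E$ to which the lemma applies.

Take a pattern for $\Lg_n(Q)$ with $o(n)$ stars. Turn the exceptional letters into stars, and group into blocks of length $L$. For large $n$ there are at most $2\eps n$ stars. Now replace each block by the pattern that Lemma \ref{bowen} gives for the preimage of its first letter. Every word of $\Lg_n(P)$ fits the result, so $D_n(P)\le3\eps n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} for distal systems]
By Furstenberg's structure theorem \cite{Fu1}, a minimal distal system on a compact metric space is obtained from a point by a countable transfinite sequence of isometric extensions and inverse limits. All these factors are strictly ergodic when $T$ is. Alignment passes to isometric extensions by Proposition \ref{extension}. It passes to inverse limits by Lemma \ref{approx}, since partitions lifted from the earlier factors provide a generating sequence. Apply Theorem \ref{main}.
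\end{proof}

\subsection{Horocycle Maps}

Let $X=\Gamma\backslash\mathrm{PSL}_2(\mathbb R)$ be compact, with $d$ induced by a left invariant Riemannian metric. Put $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $Tx=xu_1$. The flow is uniquely ergodic \cite{Fu2} and zero entropy loosely Bernoulli \cite{Ra}. Both properties pass to the ergodic map $T$; for the second, see \cite{ORW}.

\begin{lemma}\label{shadow}
For each $\rho>0$ there is $K'$ such that, for every $n\ge1$, there are typical points $z_1,\ldots,z_{K'}$ with the following property. For each $x\in X$ there are $i$ and a smooth function $\theta$ on $[0,n]$ with
\[
|\theta(0)|\le\rho n,\qquad|\theta'-1|\le\rho,\qquad d(xu_{\theta(t)},z_iu_t)\le\rho.
\]
\end{lemma}

\begin{proof}
Let $g_n=\operatorname{diag}(n^{1/2},n^{-1/2})$, and let $V$ be a small neighborhood of the identity. Cover $X$ by $K'$ sets $z_i'V$, choosing $z_i'$ so that $z_i=z_i'g_n^{-1}$ is typical for every $n$. Write $xg_n=z_i'v$ with $v=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in V$. Put $m(t)=a-ct/n$ and $\theta(t)=(et-nb)/m(t)$. Then $\theta(0)=-nb/a$, $\theta'=m^{-2}$, and
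\[
xu_{\theta(t)}=z_iu_t\begin{pmatrix}m(t)&0\\c/n&m(t)^{-1}\end{pmatrix}.
\]
The three estimates hold once $V$ is small, independently of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} for horocycle maps]
Given $P$ and $\eps$, take $\eta$ from Lemma \ref{bowen}. Since the flow commutes with $T$, each arc $\{zu_s:0\le s\le1\}$ is covered by $K$ sets of $d_L$-diameter less than $\eta/2$, with $K$ independent of $z$ and $L$. Fix a large $L>1/\eps$. Then choose $\rho<1/(L+2)$ so small that each set
\[
E_z=\{xu_s:d(x,z)\le2\rho,\ 0\le s\le1\}
\]
is covered by $K$ sets of $d_L$-diameter less than $\eta$. Let $\tau_z$ be the pattern for $E_z$ given by Lemma \ref{bowen}.

Let $Q$ have atoms of diameter less than $\rho$. By Lemma \ref{pairs}, the $Q$-names of length $n$ of the points $z_i$ in Lemma \ref{shadow} fit a pattern with $o(n)$ stars. Group it into blocks of length $L+2$; there are still $o(n)$ stars. Double every star. Then replace each block by $\tau_z$ followed by four stars, where $z$ is a point of the first letter of the block.

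Let $x$ be typical, with $i$ and $\theta$ as in Lemma \ref{shadow}. If a block starts at time $t$ in the name of $z_i$, then $T^{\lceil\theta(t)\rceil}x\in E_z$. If the next block starts at time $t'$ and was separated from it by $g$ stars, then $L+2\le t'-t\le L+2+g$. Therefore
\[
L\le\lceil\theta(t')\rceil-\lceil\theta(t)\rceil\le L+4+2g.
\]
So a $P$-name of $x$ fits the new pattern. It is read on an interval whose ends are within $2\rho n+o(n)$ of $0$ and $n$. By Lemma \ref{calculus}(3),
\[
D_n(P)\le(\eps+4/L+8\rho+o(1))\,n\le(13\eps+o(1))\,n.
\]
Thus $T$ is aligned, and Theorem \ref{main} applies.
\end{proof}

\section{Inequivalent Models of the Binary Odometer}\label{models}

\subsection{The Blocks}

Define powers of $2$ by $r_0=2$ and
\[
K_m=2^{m+4}r_m^2,\qquad J_m=2^{m+2}K_m,\qquad r_{m+1}=J_m^{K_m}.
\]
Let $N_0,N_1,\ldots$ be arbitrary powers of $2$, possibly equal to $1$. We define a list $\mathcal B_m$ of $r_m$ binary words of a common length $h_m$, called {\em $m$-blocks}. The {\em type} of a block is its index in the list; different types may spell the same word. The $0$-blocks are $0$ and $1$.

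Given the $m$-blocks $a_1,\ldots,a_r$, and writing $r,K,J$ for $r_m,K_m,J_m$, put
\[
F_j=\big(a_1^{2^j}a_2^{2^j}\cdots a_r^{2^j}\big)^{2^{J-j}}\qquad(1\le j\le J).
\]
Words of this kind were introduced by Feldman \cite{Fe}. There is one $(m+1)$-block $b_I$ for each $I\in\{1,\ldots,J\}^K$. To obtain it, start from $(F_1F_2\cdots F_J)^{N_m}$ and replace every $F_j$ whose index occurs in $I$ by $F_{j(I)}$, where $j(I)$ is the least index not occurring in $I$. Each block comes with a parsing into blocks of every lower order, and each $h_m$ is a power of $2$. Three properties are immediate.
\begin{enumerate}
\item[(a)] Every $(m+1)$-block contains equally many $m$-blocks of each type.
\item[(b)] Any two $m$-blocks differ in at most $2^{-m}h_m$ places, since $2K_m/J_m=2^{-m-1}$.
\item[(c)] For any $K_m$ or fewer indices $j$, some $(m+1)$-block uses none of these $F_j$ in its parsing.
\end{enumerate}
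Let $X$ be the subshift of sequences all of whose subwords occur in blocks, and let $P$ be its time-zero partition. By (a), the frequency of a word $u$ is the same in all $(m+1)$-blocks up to an error $|u|/h_m$, and each $m$-block occurs in each $(m+1)$-block. Hence $X$ is strictly ergodic and $\mathcal B_m\subset\Lg_{h_m}(P)$.

\subsection{The Blocks Cannot Be Aligned}

\begin{proposition}\label{lower}
For every $M$ we have $D(\mathcal B_M)\ge h_M/2$.
\end{proposition}

\begin{proof}
Let $\tau$ be a pattern for $\mathcal B_M$, and fix a fit of each $M$-block to $\tau$. For a position $p$ of $\tau$ that holds a letter, and $m\le M$, let $S_m(p)$ be the set of types of the $m$-blocks in which $p$ lands under these fits. The set $S_M(p)$ contains every type, while $S_0(p)$ contains only one. So there is $m<M$ such that $S_{m+1}(p)$ contains every type and $S_m(p)$ omits some type $a$.

Fix $m$ and $a$, and write $r=r_m$. Let $E$ be the set of letter positions $p$ with $a\notin S_m(p)$. Let $E'$ consist of those $p\in E$ for which $S_{m+1}(p)$ contains every type. We bound $|E'|$ by a porosity argument. A {\em gap} is a maximal interval of positions of $\tau$ that is disjoint from $E$.

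Let $p\in E'$. By (c), there are more than $K_m$ indices $j$ such that $p$ lands in a copy of $F_j$ under some fit. Take such a $j$ and such a fit, and put $s=2^jh_m$. Then $p$ lands in one period of $F_j$. This period has length $rs$, and contains a run of blocks of type $a$ with total length $s$. No element of $E$ lands in that run. So the positions of $\tau$ that produce the run lie in a single gap $\Gamma$, and $|\Gamma|\ge s$. All elements of $E$ between $p$ and $\Gamma$ land in the same period as $p$. Thus $p$ is among the $rs$ elements of $E$ nearest to $\Gamma$ on its left, or among the $rs$ nearest on its right. Charge the pair $(p,j)$ to $(\Gamma,j)$.

Each pair $(\Gamma,j)$ receives at most $2r\,2^jh_m$ charges, and receives none unless $2^jh_m\le|\Gamma|$. Summing the geometric series,
\[
K_m|E'|\le\sum_\Gamma4r|\Gamma|\le4r|\tau|.
\]
Now sum over $a$ and $m$. The number of letters in $\tau$ is at most
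\[
\sum_{m\ge0}\frac{4r_m^2}{K_m}\,|\tau|=\frac{|\tau|}2.
\]
So $\tau$ has at least $|\tau|/2\ge h_M/2$ stars.
\end{proof}

In particular $X$ is not aligned, so it is infinite and its invariant measure is non-atomic. By Theorem \ref{main}, it is not nearly continuously Kakutani equivalent to the odometer.

\begin{proposition}
The subshift $X$ is measurably isomorphic to the binary odometer.
\end{proposition}

\begin{proof}
For $y\in Y$, let $f_m(y)$ be the letter in place $y\bmod h_m$ of the first $m$-block, counting places from $0$. By (b), $\nu(f_m\ne f_{m+1})\le2^{-m}$. So $f_m$ converges almost everywhere to a function $f$. For almost every $y$, each finite subword of $(f(y+i))_{i\in\z}$ occurs in the first $m$-block for all large $m$. This sequence therefore lies in $X$, and by unique ergodicity $X$ is a measurable factor of $Y$.

Hence $X$ has discrete spectrum, and its eigenvalues form an infinite subgroup of the group of roots of unity of $2$-power order. The only such subgroup is the whole group. The Halmos--von Neumann theorem finishes the proof.
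\end{proof}

\subsection{A Continuum of Classes}

The numbers $r_m$ do not depend on the $N_m$. We use this freedom to vary the lengths at which a given number of names can be aligned.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\bar h_m$ be the block lengths when all $N_m=1$. Put $m_1=1$, $m_{k+1}=r_{m_k}+1$ and $e_k=\bar h_{m_{k+1}}$. For $t\in[1,2]$, choose the $N_m$ so that the block lengths are
\[
h_m^t=2^{\lfloor te_k\rfloor}\,\bar h_m\qquad(m_k\le m<m_{k+1}),
\]
and let $X_t$ be the resulting subshift. It remains to show that $X_t$ and $X_{t'}$ are inequivalent when $t>t'$.

Let $k\to\infty$, and write $K=r_{m_k}$, $n=h^t_{m_k}$ and $h=h^{t'}_K$. Since $m_k\le K<m_{k+1}$,
\[
h/n\le e_k\,2^{1-(t-t')e_k}\longrightarrow0.
\]
Proposition \ref{lower} gives $D_n^K(P)\ge n/2$ in $X_t$.

Fix $\kappa>0$ and put $n'=\lfloor\kappa n\rfloor$. Let $Q$ be the partition of $X_{t'}$ by the coordinates in $[-c,c]$, and take any $K$ words of $\Lg_{n'}(Q)$. After deleting $O(h)$ letters at each end, we may assume that they are read from concatenations of one and the same number of $K$-blocks. By (b), each concatenation differs from the first in at most $2^{-K}n'$ places. Putting a star wherever the names are not all equal, we get
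\[
D^K_{n'}(Q)\le(2c+1)K2^{-K}n'+O(h)=o(n).
\]
By Lemma \ref{approx}, $D^K_{n'}(Q)=o(n)$ for every partition $Q$ of $X_{t'}$.

If $X_t$ and $X_{t'}$ were nearly continuously Kakutani equivalent, Lemma \ref{transfer} would now give $D_n^K(P)=o(n)$ in $X_t$. This is a contradiction.
\end{proof}

\end{document}
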